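\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large {\bf Complete Normal Modes of Free Higher Spins in AdS}}

\vspace{25pt}

\underline{ABSTRACT}
\end{center}

We solve the Dirichlet normal-mode problem in global AdS$_D$ for free
bosons and fermions of arbitrary Young symmetry. The modes of all
frequencies are given as finite sums of Gegenbauer polynomials, and we prove
from the field equations that there are no others. The proof covers the whole
Breitenlohner-Freedman range, including the massless and partially massless
values, except for the endpoint in the case of bosons with $(D-1)/2$ rows.
With this exception the generalized Breitenlohner-Freedman bound is therefore
sufficient for mode stability. We also obtain the inner product of any two
modes. Its normalization is that of a scalar, multiplied by one rational
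factor for each row of the Young diagram.

\newpage

Since the work of Fierz and Pauli \cite{fp}, a free field of definite spin
has been described by a wave equation supplemented by transversality and
trace conditions. In anti-de Sitter (AdS) space-time the normal modes of
these equations give the one-particle states, on which both higher-spin
gravity \cite{vasi} and the AdS/CFT dictionary are built. We consider
$D=d+1\ge3$ dimensions, with the global metric of unit radius
\begin{equation}
ds^2=-\cosh^2\!\rho\,d\tau^2+d\rho^2+\sinh^2\!\rho\,d\Omega_{d-1}^2\,,
\qquad r\equiv\sinh\rho\,.
\end{equation}
A general spin is labelled by a Young diagram $\lambda$ with $\ell$ boxes,
arranged in $q\le d/2$ rows of lengths $\ell_1\ge\cdots\ge\ell_q$. A boson
is a tensor $\psi_{\mu_1\cdots\mu_\ell}$ of this symmetry that satisfies
\begin{equation}
(\Box+\ell-\hat M^2)\psi=0\,,\qquad \nabla\cdot\psi=0\,,\qquad
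{\rm tr}\,\psi=0\,,\qquad \hat M^2=E_0(E_0-d)\,.\label{bos}
\end{equation}
A fermion is a spinor-tensor of the same symmetry that satisfies
\begin{equation}
(\gamma^\mu\nabla_\mu-m)\psi=0\,,\qquad \nabla\cdot\psi=0\,,\qquad
\gamma\cdot\psi=0\,,\qquad m=E_0-\tfrac d2\,.\label{fer}
\end{equation}
Here and below, a vanishing contraction is imposed on every index or pair of
indices. For odd $D$ we include both inequivalent representations of the
$\gamma$ matrices, so that taking $m\ge0$ is no restriction. We write
$V_\lambda$ for the space of traceless tensors, or $\gamma$-traceless
spinor-tensors, of symmetry $\lambda$ in $d$ Euclidean dimensions.

L\"u and Shao \cite{ls} constructed the solutions of frequency $E_0$ for
totally symmetric bosons, by a recursion in $\ell$. Requiring these
particular solutions not to grow in time, they obtained the generalized
Breitenlohner-Freedman (BF) bound $\hat M^2\ge-d^2/4$ as a necessary condition
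for stability. Berenstein and Li \cite{bl} wrote primary wave functions as
products of Killing vectors, verified the wave equation for symmetric
tensors, and gave formulae for descendants, with the first few levels worked
out. Constructions of this kind produce a representation of $so(2,d)$. It is
generally expected that this representation exhausts the normal modes, but
the constructions do not show it. Complete sets of modes have been found by
separation of variables for particular fields, such as the scalar \cite{bf},
Dirac \cite{cot}, Maxwell and graviton \cite{iw}, and Proca \cite{lfl}
fields. For general $\lambda$ that approach leads to an arbitrarily large
system of coupled radial equations.

In this paper we determine all the normal modes and their norms, for every
$\lambda$. By a {\it normal mode} we mean a smooth solution with
$H\psi=\omega\psi$, where $H={\rm i}\partial_\tau$ and $\omega$ may be
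complex, which obeys the Dirichlet condition
\begin{equation}
\psi_\parallel=o(r^{E_0-d})\quad\hbox{(bosons)}\,,\qquad
(1+\gamma_\rho)\psi_\parallel=o(r^{E_0-d})\quad\hbox{(fermions)}\,.
\label{bc}
\end{equation}
Here $\psi_\parallel$ denotes the components without a $\rho$ index in the
static orthonormal frame. For bosons with $E_0=d/2$ the condition is
$\psi_\parallel=o(r^{-d/2}\log r)$. Thus we ask only that the source vanish,
and assume nothing about the other components. We take $\psi$ to lie in a
finite-dimensional representation of the rotation group. Nothing is lost by
this: a solution obeying (\ref{bc}) uniformly on the sphere can be projected
onto each representation, and by (I) below only finitely many projections
survive.

Let $\Delta=E_0$ for bosons and $\Delta=E_0+\frac12$ for fermions. We assume
that
\begin{equation}
E_0\ge \tfrac d2\,,\qquad \Delta>q\,.\label{range}
\end{equation}
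The first condition is the BF bound, with $E_0$ the larger root. The second
excludes only bosons with $E_0=q=d/2$. Our results are as follows.

\begin{itemize}
\item[(I)] {\it The frequencies of the normal modes are exactly
$\pm(E_0+N)$, $N=0,1,2,\ldots$, each with multiplicity
$\binom{N+d-1}{N}\dim V_\lambda$. A basis at frequency $E_0+N$ is given by
the coefficients of the polynomial (\ref{level}), with $v$ running over a
basis of $V_\lambda$. The positive-frequency modes form the generalized Verma
module with lowest energy $E_0$ and spin $V_\lambda$.}

\item[(II)] {\it All the Klein-Gordon products of these modes are given by
(\ref{repro}), with}
\begin{equation}
{\cal N}=\frac{2\pi^{d/2}\,\Gamma(\Delta+1-\frac d2)}{\Gamma(\Delta)}\,
\prod_{k=1}^{q}\frac{\Delta-k}{\Delta+\ell_k-k}\,.\label{norm}
\end{equation}
\end{itemize}

Several of our tools are known. The ambient form of the field equations is
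due to Fronsdal and Fang \cite{fron} and, for mixed symmetry, to Metsaev
\cite{met}. Our generating function is a continuation of the
bulk-to-boundary propagator \cite{cgp,tam}, and a similar construction gives
quasinormal modes in de Sitter space \cite{sun}. Obtaining spinning
representations by tensoring with a finite-dimensional one is the idea of the
translation principle \cite{zuck} and of weight-shifting operators \cite{ch}.
The use of a Casimir operator to control the components of a boundary tensor
is taken from \cite{cs}. To our knowledge, the completeness theorem (I) and
the normalization (\ref{norm}) for general $\lambda$ are new. We give the
argument for bosons first, and then the changes needed for fermions.

\bigskip

We realize AdS as the universal cover of the hyperboloid
$X^2=-z\bar z+x^2=-1$ in $\mathbb R^{2,d}$, where
\begin{equation}
z=X^0+{\rm i}X^{0'}=e^{{\rm i}\tau}\cosh\rho\,,\qquad x_i=r\,n_i\,,\qquad
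n\in S^{d-1}\,.
\end{equation}
Define constant vectors by $e\cdot X=z$, $\bar e\cdot X=\bar z$ and
$e_i\cdot X=x_i$. Their non-zero products are $e\cdot\bar e=-2$ and
$e_i\cdot e_j=\delta_{ij}$, and their $H$ eigenvalues are $-1$, $+1$ and $0$
respectively. The commuting generators that raise the energy act by
\begin{equation}
P_i\,e=-2e_i\,,\qquad P_i\,e_j=-\delta_{ij}\,\bar e\,,\qquad P_i\,\bar e=0\,,
\label{P}
\end{equation}
and in the same way on $z,x_j,\bar z$. The lowering generators $K_i$ are
their complex conjugates. All generators act on fields as Lie derivatives.
The quadratic Casimir operator is
\begin{equation}
{\cal C}=H(H-d)+C_d+P_iK_i\,,\label{cas}
\end{equation}
where $C_d$ is the Casimir operator of $so(d)$. On traceless tensors of
symmetry $\mu$ it takes the value $C_d(\mu)=\sum_k\mu_k(\mu_k+d-2k)$.

Let $W$ be the space of traceless tensors of symmetry $\lambda$ on
$\mathbb C^{d+2}$. The Cartesian components of a traceless $\psi$ form a
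$W$-valued function $\Phi$ with $X\cdot\Phi=0$. For a tangent vector field
the Gauss formula reads $\partial_\mu V^A=(\nabla_\mu V)^A+V_\mu X^A$.
Applying it twice gives
\begin{equation}
\Box_0\Phi=(\Box+\ell)\psi+2\sum_{a=1}^{\ell}X^{(a)}(\nabla\cdot\psi)_a\,.
\label{gauss}
\end{equation}
Here $\Box_0$ is the scalar Laplacian, and in the $a$'th term the divergence
is taken on the $a$'th index and $X$ is inserted in its place. The tangential
and normal parts of (\ref{gauss}) show that (\ref{bos}) holds if and only if
each component of $\Phi$ solves the scalar equation with mass square
$\Delta(\Delta-d)$. We extend $\Phi$ off the hyperboloid as a homogeneous
function of degree $-\Delta$. The system (\ref{bos}) is then equivalent to
\begin{equation}
\partial^2\Phi=0\,,\qquad X\cdot\Phi=0\,,\qquad \partial\cdot\Phi=0\,,
\label{amb}
\end{equation}
where the third equation follows by applying $\partial^2$ to the second.

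On a solution, ${\cal C}$ is the sum of three constants. Its orbital part
gives $\Delta(\Delta-d)$, and its spin part gives
$C_{d+2}(\lambda)=C_d(\lambda)+2\ell$. The cross term gives
$-2(X_A\partial^B-X^B\partial_A)\Phi_B=-2\Phi_A$ for each index, by
(\ref{amb}). Hence
\begin{equation}
{\cal C}\,\Phi=c\,\Phi\,,\qquad c=E_0(E_0-d)+C_d(\lambda)\,.\label{c}
\end{equation}

The explicit solutions can now be written down. For $v\in V_\lambda$, let
\begin{equation}
\Phi_v=z^{-\Delta}\,v^{i_1\cdots i_\ell}\,
\theta_{i_1}\otimes\cdots\otimes\theta_{i_\ell}\,,\qquad
\theta_i=e_i-\frac{x_i}{z}\,e\,.\label{ground}
\end{equation}
This is tangent and traceless, because $X\cdot\theta_i=0$ and
$\theta_i\cdot\theta_j=\delta_{ij}$. Its components have the form
$z^{-\Delta-j}h(x)$, where $h$ is a polynomial of degree $j$, harmonic
because $v$ is traceless. They are annihilated by
$\partial^2=-4\partial_z\partial_{\bar z}+\partial_x^2$. Thus $\Phi_v$ is a
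solution of frequency $E_0$. As a one-form, $\theta_i=z\,d(x_i/z)$. The
solutions of \cite{ls} are recovered by taking $v=\epsilon^{\otimes\ell}$
with $\epsilon^2=0$, and their recursion is multiplication by
$\epsilon^i\theta_i$.

The generators (\ref{P}) are easily exponentiated. For $y\in\mathbb R^d$,
$e^{y\cdot P}$ sends $z$ and $x_i$ to
\begin{equation}
Q=z-2x\cdot y+\bar z\,y^2\,,\qquad \xi_i=x_i-\bar z\,y_i\,.
\end{equation}
The descendants $P^\alpha\Phi_v$, where $\alpha$ is a multi-index, therefore
have the generating function
\begin{align}
\Psi_v(y)&\equiv e^{y\cdot P}\Phi_v=Q^{-\Delta-\ell}A(y)\,,\nonumber\\
A(y)&=v^{i_1\cdots i_\ell}\,\Theta_{i_1}\otimes\cdots\otimes\Theta_{i_\ell}\,,
\qquad \Theta_i=Q\,d\xi_i-\xi_i\,dQ\,.\label{gen}
\end{align}
The one-form $\Theta_i$ is quadratic in $y$, since the cubic terms cancel.
Let $A_j$ be the part of $A$ of degree $j$ in $y$, which vanishes for
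$j>2\ell$. The power of $Q$ generates Gegenbauer polynomials, and so the part
of $\Psi_v$ of degree $N$ is
\begin{equation}
\sum_{|\alpha|=N}\frac{y^\alpha}{\alpha!}P^\alpha\Phi_v
=z^{-\Delta-\ell}\sum_{k=0}^{N}e^{-{\rm i}k\tau}\,|y|^k\,
C_k^{(\Delta+\ell)}\Big(\frac{n\cdot y}{|y|}\tanh\rho\Big)\,A_{N-k}(y)\,.
\label{level}
\end{equation}
These solutions have frequency $E_0+N$. Exchanging $(z,e)$ with
$(\bar z,\bar e)$ gives those of frequency $-(E_0+N)$.

To read off the falloffs, introduce the null vectors
$b=(\cos\tau,\sin\tau,n)$ and $b'=(\cos\tau,\sin\tau,-n)$, so that
$X=\frac12(e^\rho b+e^{-\rho}b')$. As ambient vectors, the unit vectors along
$\tau$ and along the sphere are independent of $\rho$, and they form a basis
of $b^\perp/b$. The radial unit vector is $X-e^{-\rho}b'$. The Cartesian
components of (\ref{level}) are $O(r^{-\Delta})$ and $X\cdot\Phi=0$. Hence
all the frame components are $O(r^{-E_0})$, and (\ref{bc}) holds.

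\bigskip

We turn to completeness. The proof uses the normal modes of the scalar and
one inequality. The regular separated solutions of the scalar equation are
\begin{equation}
e^{-{\rm i}\omega\tau}\,Y_l(n)\,r^l(1+r^2)^{\omega/2}\,
{}_2F_1\Big(\frac{l+\omega+\Delta}2,\frac{l+\omega+d-\Delta}2;
l+\frac d2;-r^2\Big)\,.\label{scalar}
\end{equation}
At large $r$ the coefficient of $r^{\Delta-d}$, or of $r^{-d/2}\log r$ when
$\Delta=d/2$, is a non-zero constant divided by
$\Gamma(\frac{\Delta+l+\omega}2)\Gamma(\frac{\Delta+l-\omega}2)$. It vanishes
precisely for $\omega=\pm(\Delta+l+2k)$, $k=0,1,\ldots$ \cite{bf,iw}. Let
$U_\Delta$ and $\bar U_\Delta$ be the spans of these modes of positive and
negative frequency. The level $N=l+2k$ of $U_\Delta$ has the same dimension
as the space of homogeneous polynomials of degree $N$ in $d$ variables.

The functions $P^\alpha z^{-\Delta}$, generated by $Q^{-\Delta}$, lie in
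$U_\Delta$. At level $N$ their boundary values are generated by
$C_N^{(\Delta)}(n\cdot y/|y|)$. By the connection formula for Gegenbauer
polynomials \cite{dlmf}, the zonal harmonic of degree $N-2k$ occurs in it with
a coefficient that is a positive multiple of
$(\Delta)_{N-k}(\Delta+1-\frac d2)_k$, where $(a)_k$ is the rising factorial.
None of these vanishes for $\Delta\ge d/2$, so the $P^\alpha z^{-\Delta}$ are
a basis of $U_\Delta$. Now if $t$ is a constant tensor,
$P^\alpha(z^{-\Delta}t)$ equals $(P^\alpha z^{-\Delta})\,t$ plus terms of
lower scalar level. Consequently every $\Phi\in U_\Delta\otimes W$ has a
unique finite expansion
\begin{equation}
\Phi=\sum_\alpha P^\alpha\big(z^{-\Delta}\,t_\alpha\big)\,,\qquad
t_\alpha\in W\,.\label{expand}
\end{equation}
The same holds with $W$ replaced by any finite-dimensional representation.

For a null vector $p$, let $T(p)=\{t\in W:\ p\cdot t=0\}$. A tensor in $T(e)$
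is built from the $e_i$ and $e$ alone. Thus $T(e)=\bigoplus_jT_j$, where
$T_j$ consists of the tensors with exactly $j$ factors of $e$, and
$T_0=V_\lambda$. Since $e$ is orthogonal to itself and to the $e_i$, the
remaining $\ell-j$ indices are traceless in $d$ dimensions. By the branching
rule from $GL(d+1)$ to $GL(d)$, their possible symmetries $\mu$ arise by
removing $j$ boxes from $\lambda$, no two in the same column. For such a
$\mu$ define
\begin{equation}
c_\mu=(E_0-j)(E_0-j-d)+C_d(\mu)\,.
\end{equation}
A box in row $k$ and column $s$ contributes $2s-1+d-2k$ to $C_d$. Summing
over the removed boxes $(k,s)$, we find for $j\ge1$ that
\begin{equation}
c-c_\mu=2\sum(\Delta-k)+\Big(2\sum s-j(j+1)\Big)\ \ge\ 2j(\Delta-q)\ >\ 0\,.
\label{gap}
\end{equation}
The bracket is non-negative because the $j$ columns are distinct. Note that
(\ref{gap}) holds whether or not the field has a gauge symmetry.

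The first step is to show that every Cartesian component of a normal mode is
a sum of scalar normal modes. In a basis of $W$ consisting of eigenvectors of
$H$, each component is a finite sum of functions (\ref{scalar}). Hence the
limit
\begin{equation}
F(b)=\lim_{r\to\infty}r^{d-\Delta}\,\Phi
\end{equation}
exists, where we also divide by $\log r$ if $\Delta=d/2$. We regard $F$ as a
homogeneous function of degree $\Delta-d$ on the null cone. The large-$r$
expansions of (\ref{scalar}) can be differentiated term by term, so the map
$\Phi\mapsto F$ commutes with $so(2,d)$. It follows from (\ref{amb}) and
(\ref{c}) that
\begin{equation}
F(b)\in T(b)\,,\qquad {\cal C}F=cF\,.
\end{equation}

Suppose that $F\ne0$. Let $T_{\ge j}(b)\subset T(b)$ consist of the tensors
with at least $j$ factors of $b$, and take the largest $j$ such that
$F(b)\in T_{\ge j}(b)$ for all $b$. The special conformal generators at $b$
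increase the number of factors of $b$, and so they act trivially on
$T_{\ge j}(b)/T_{\ge j+1}(b)$. The image of $F$ in this quotient is therefore
a non-zero sum of conformal primary fields on the boundary, with the
symmetries $\mu$ that occur in $T_j$. After the $j$ factors of $b$ are
stripped off, these fields have dimension $d-E_0+j$. The Casimir operator
acts on them by
\begin{equation}
(d-E_0+j)(j-E_0)+C_d(\mu)=c_\mu\,.
\end{equation}
Thus $c=c_\mu$ for some such $\mu$, and (\ref{gap}) forces $j=0$. But the
image of $F$ in $T(b)/T_{\ge1}(b)$ is the leading coefficient of
$\psi_\parallel$, which vanishes by (\ref{bc}). This is a contradiction.
Hence $F=0$, which means that
\begin{equation}
\Phi=\Phi_++\Phi_-\,,\qquad \Phi_+\in U_\Delta\otimes W\,,\qquad
\Phi_-\in\bar U_\Delta\otimes W\,.
\end{equation}

The second step is to identify $\Phi_\pm$. Differentiating $Q^{-\Delta}$
shows that $\partial_A$ maps $U_\Delta$ into $U_{\Delta+1}$, and likewise for
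the conjugate spaces. The isometries preserve each of these spaces. Therefore
$\Phi_+$ and $\Phi_-$ separately satisfy
\begin{equation}
\partial\cdot\Phi_\pm=0\,,\qquad {\cal C}\,\Phi_\pm=c\,\Phi_\pm\,.\label{two}
\end{equation}
Let $S$ be the space of all solutions of (\ref{two}) in $U_\Delta\otimes W$.
It contains the $P^\alpha\Phi_v$. Expand an element of $S$ as in
(\ref{expand}). The divergence commutes with the $P_i$, so
\begin{equation}
0=\partial\cdot\Phi=-\Delta\sum_\alpha
P^\alpha\big(z^{-\Delta-1}\,e\cdot t_\alpha\big)\,.\label{div}
\end{equation}
By the uniqueness of the expansion with $\Delta+1$ in place of $\Delta$, every
$t_\alpha$ lies in $T(e)$. Let $\pi(\Phi)$ be the result of replacing each
$t_\alpha$ in (\ref{expand}) by its component in $T_0$. The map $\pi$
commutes with $H$ and with the $P_i$.

We claim that $\pi$ is injective on $S$. If $t\in T_j$ has symmetry $\mu$,
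then $z^{-\Delta}t$ has energy $E_0-j$. Since $K_iz=0$, (\ref{cas}) gives
\begin{equation}
{\cal C}\,(z^{-\Delta}t)=c_\mu\,z^{-\Delta}t+P_i\big(z^{-\Delta}K_it\big)\,,
\qquad K_it\in T_{j+1}\,.\label{tri}
\end{equation}
For a non-zero $\Phi\in S$, take the smallest $j$ for which some $t_\alpha$
has a component in $T_j$. Comparing the $T_j$ components of
${\cal C}\Phi=c\Phi$ by means of (\ref{tri}), we obtain $c=c_\mu$ for some
$\mu$ in $T_j$. By (\ref{gap}) we have $j=0$, which proves the claim.

The solution $\Phi_v$ has energy $E_0$, so $\pi(\Phi_v)=z^{-\Delta}Bv$ for a
linear map $B$ of $V_\lambda$. This map is injective because $\pi$ is, and
hence it is invertible. As $v$ runs over a basis of $V_\lambda$, the fields
$\pi(P^\alpha\Phi_v)=P^\alpha(z^{-\Delta}Bv)$ therefore form a basis of the
space of all expansions (\ref{expand}) with coefficients in $T_0$. Since
$\pi$ embeds $S$ in that space, the $P^\alpha\Phi_v$ form a basis of $S$. The
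argument for $\Phi_-$ is the same with $e$ and $\bar e$ exchanged. This
proves (I) for bosons.

\bigskip

Next we compute the Klein-Gordon product
\begin{equation}
(\Phi,\Phi')={\rm i}\int\frac{d^dx}{1+r^2}\,
\Big(\bar\Phi\cdot\partial_\tau\Phi'-\partial_\tau\bar\Phi\cdot\Phi'\Big)\,.
\label{kg}
\end{equation}
By the Gauss formula, $\partial_\tau\Phi$ may be replaced here by
$\nabla_\tau\psi$, so this is the usual product of tensor fields. It is also
the tensor product of the scalar product on $U_\Delta$ with the invariant
indefinite form on $W$. It is therefore finite and invariant, and
$P_i^\dagger=-K_i$.

Let $h(x)$ be a harmonic polynomial of degree $j$, and let $|h|$ be the norm
of its symmetric coefficient tensor. Write $(1+r^2)^{-\Delta-j-1}$ as a Gamma
integral, and use
$\int d^dx\,e^{-sx^2}|h(x)|^2=(\pi/s)^{d/2}j!\,(2s)^{-j}|h|^2$. The scalar
mode $z^{-\Delta-j}h(x)$ is then found to have norm square
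\begin{equation}
2(\Delta+j)\int\frac{|h(x)|^2\,d^dx}{(1+r^2)^{\Delta+j+1}}
={\cal N}_0\,\frac{j!\,|h|^2}{2^j(\Delta)_j}\,,\qquad
{\cal N}_0=\frac{2\pi^{d/2}\Gamma(\Delta+1-\frac d2)}{\Gamma(\Delta)}\,.
\end{equation}
Now expand (\ref{ground}) according to the set $J\subset\{1,\ldots,\ell\}$ of
indices that carry $e$. Different sets give orthogonal terms, each factor of
$e$ contributes $\bar e\cdot e=-2$, and the contraction with $x$ symmetrizes
$v$ over $J$. With $\Sigma_J$ the sum of all permutations of $J$, we have
\begin{equation}
(\Phi_v,\Phi_{v'})={\cal N}_0\;v^\dagger Z_\ell\,v'\,,\qquad
Z_\ell=\sum_J\frac{(-1)^{|J|}}{(\Delta)_{|J|}}\,\Sigma_J\,.\label{Z}
\end{equation}
We show in the appendix that $Z_\ell$ acts on $V_\lambda$ as the product in
(\ref{norm}). Thus $(\Phi_v,\Phi_{v'})={\cal N}\,v^\dagger v'$. As a check,
for a single row $1/{\cal N}$ equals the normalization of the
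bulk-to-boundary propagator obtained by a different method in \cite{cgp}.

All other products follow from this one. A positive-frequency mode $\Phi$ is
$z^{-\Delta}$ times a polynomial in $x/z$ and $\bar z/z$, so it can be
evaluated at the null point $X_y$ with $(z,x,\bar z)=(1,y,y^2)$. Let
$v(y)=e^{y\cdot P}v\in W$. Then, order by order in $y$,
\begin{equation}
\big(\Psi_v(y),\Phi\big)={\cal N}\;\overline{v(y)}\cdot\Phi(X_y)\,.
\label{repro}
\end{equation}
Indeed, at $y=0$ both sides vanish unless $\Phi$ has energy $E_0$, and they
agree for $\Phi=\Phi_{v'}$. The general case follows by applying this to the
finite sum of modes $e^{-y\cdot K}\Phi$, since $e^{y\cdot K}X_0=X_y$. Taking
$\Phi$ from (\ref{gen}), we obtain
\begin{align}
&\big(\Psi_v(y),\Psi_{v'}(y')\big)
={\cal N}\,\sigma^{-\Delta}\;v^\dagger R^{\otimes\ell}v'\,,\nonumber\\
&\sigma=1-2y\cdot y'+y^2y'^2\,,\qquad
R_{ij}=-\frac\sigma2\,\frac{\partial^2\log\sigma}
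{\partial y_i\,\partial y'_j}\,.\label{gram}
\end{align}
This proves (II) for bosons.

\bigskip

For fermions we use an irreducible representation of
$\{\Gamma_A,\Gamma_B\}=2\eta_{AB}$. The AdS $\gamma$ matrices and the
covariant derivative on spinors are
\begin{equation}
\gamma_\mu=\slashed X\,\partial_\mu\slashed X\,,\qquad
\nabla_\mu=\partial_\mu-\tfrac12\gamma_\mu\,.\label{spin}
\end{equation}
Now $W$ is the space of $\Gamma$-traceless spinor-tensors of symmetry
$\lambda$. For a $\gamma$-traceless $\psi$, the Gauss formula gives
$\gamma^\mu\partial_\mu\Phi=(\gamma^\mu\nabla_\mu+\frac D2)\psi$. On the
hyperboloid we also have
$\slashed X\slashed\partial=\gamma^\mu\partial_\mu+X\cdot\partial$. We extend
$\Phi$ with degree $-\Delta=-m-\frac D2$. Then (\ref{fer}) is equivalent to
\begin{equation}
\slashed\partial\Phi=0\,,\qquad X\cdot\Phi=0\,,\label{ambf}
\end{equation}
and these imply (\ref{amb}). The value of $C_d(\mu)$ is increased by
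$|\mu|+\frac18d(d-1)$, and similarly for $C_{d+2}$. There is one more cross
term in ${\cal C}$, namely $-\Gamma^{AB}X_A\partial_B$, which equals
$-\Delta$ on solutions. Adding the contributions, we recover (\ref{c}).

In the definition of $T(p)$ we also impose $\slashed p\,t=0$. The kernel of
$\slashed e$ is a spinor of $so(d)$ with energy $-\frac12$. Thus $T_j$
consists of $\gamma$-traceless spinor-tensors with the same possible
symmetries $\mu$ as before, $T_0=V_\lambda$, and $z^{-\Delta}T_j$ again has
energy $E_0-j$. The shift of $C_d$ adds $j$ to $c-c_\mu$, so (\ref{gap})
holds as written, with $\Delta=E_0+\frac12$. The field (\ref{ground}) is
$\Gamma$-traceless and solves (\ref{ambf}), because it is independent of
$\bar z$, $\slashed ev=0$, and $v$ is $\gamma$-traceless. On spinors $P_i$
acts as $\frac12\Gamma_i\slashed{\bar e}$. Hence (\ref{gen}) and
(\ref{level}) hold after the replacement
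\begin{equation}
A(y)\ \longrightarrow\ \big(1+\tfrac12\slashed y\,\slashed{\bar e}\big)A(y)\,.
\end{equation}

In the first step of the completeness proof we must check that
$\slashed bF=0$. The matrix $\gamma_\rho=\frac14[\slashed b',\slashed b]$ is
independent of $\rho$. It satisfies $\slashed b\gamma_\rho=-\slashed b$ and
equals $1$ on the kernel of $\slashed b$. Multiply
$\gamma^\mu\partial_\mu\Phi=\Delta\Phi$ by $\slashed b$. The derivatives along
$\tau$ and the sphere are then suppressed by $r^{-2}$, and the leading order
gives $(d-\Delta)\slashed bF=\Delta\,\slashed bF$. Since $\Delta>d/2$, we have
$F(b)\in T(b)$. A spinor in the kernel of $\slashed b$ carries half the weight
of a factor of $b$, so the boundary primaries have dimension
$d-\Delta+j+\frac12=d-E_0+j$, as before. By (\ref{spin}), the spinor
components in the static frame, which is parallel along $\rho$, are those of
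$e^{-\rho\gamma_\rho/2}\Phi$ in a $\rho$-independent basis. The $j=0$ part of
$F$ is thus the coefficient of $r^{E_0-d}$ in
$(1+\gamma_\rho)\psi_\parallel$, up to a non-zero factor, and it vanishes by
(\ref{bc}). The same relation shows that the solutions (\ref{level}) have
$\psi=O(r^{-E_0})$ and $(1+\gamma_\rho)\psi=O(r^{-E_0-1})$, so they obey
(\ref{bc}). In the second step we add $\slashed\partial\Phi_\pm=0$ to
(\ref{two}). It gives $\slashed e\,t_\alpha=0$ exactly as in (\ref{div}), and
the rest is unchanged.

In (\ref{kg}) we take $\bar\Phi={\rm i}\,\Phi^\dagger\Gamma^0\Gamma^{0'}$,
with Hermitian $\Gamma^i$ and anti-Hermitian $\Gamma^0,\Gamma^{0'}$. Since
${\rm i}\Gamma^0\Gamma^{0'}=1$ on the kernel of $\slashed e$, the derivations
of (\ref{Z}) and (\ref{repro}) are unchanged. In (\ref{gram}) a factor
$1-\slashed y\slashed y'$ is inserted before $v'$. This completes the proof
of (I) and (II). To convert to the Dirac product, one can use the Gordon
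identity, which follows from (\ref{fer}) and (\ref{spin}):
\begin{equation}
\bar\Phi\cdot\partial_\mu\Phi'-\partial_\mu\bar\Phi\cdot\Phi'
=(2m+1)\,\bar\psi\gamma_\mu\psi'-\nabla^\nu(\bar\psi\gamma_{\mu\nu}\psi')\,.
\end{equation}
The surface term is $O(r^{d-1-2E_0})$ and drops out. The Dirac product is
therefore (\ref{kg}) divided by $2m+1$.

\bigskip

Let us draw some consequences. By (I), no normal mode has a complex frequency
in the range (\ref{range}). Below the BF bound, the bosonic solution
(\ref{ground}) with $E_0=\frac d2+{\rm i}\nu$ grows as $e^{\nu\tau}$, which
extends the observation of \cite{ls} to every $\lambda$. The bound is thus
the exact threshold. The endpoint excluded in (\ref{range}) cannot be
restored in general. For a vector in $D=3$ with $E_0=1$, let $\varepsilon$ be
a regular separated solution of $\Box\varepsilon=0$ with any complex
frequency. Then $\psi=d\varepsilon$ solves (\ref{bos}) and has
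$\psi_\parallel=O(1/r)$, so it obeys the boundary condition.

The modes also suffice to expand solutions without a definite frequency.
Suppose that the Cartesian components of a solution are finite-energy
Dirichlet scalar fields, so that they are series of scalar modes converging in
the energy norm. The eigenvalues of $H$ that occur lie in the discrete set
$\pm E_0+\mathbb Z$. The part with a given eigenvalue is a finite sum, and it
is a limit of weighted averages of time translates of the solution. It
therefore solves the field equations and is a normal mode. By (I), the
solution is a convergent series in the modes (\ref{level}) and their
negative-frequency partners.

Mode stability does not imply the absence of ghosts. Since ${\cal N}>0$
throughout (\ref{range}), the ground states always have positive norm, and
the Klein-Gordon product is a positive multiple of the standard invariant
form on the generalized Verma module. For $\ell\ge1$, that form is known
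\cite{ehw,met} to be positive semi-definite if and only if
$E_0\ge\ell_1+d-1-q_1$, where $q_1$ is the number of rows of length $\ell_1$,
and $\frac12$ is added on the right for fermions. Between the BF bound and
this value all frequencies are real, but some excited modes have negative
norm.

At the massless and partially massless values, (I) counts all Dirichlet
solutions of the transverse and traceless equations, including residual gauge
modes. The null modes can be recognized from their falloffs. For $|y|=1$ the
point $X_y$ is the boundary point $b$ with $\tau=0$ and $n=y$. For a boson,
the right-hand side of (\ref{repro}) then gives the components of the
coefficient of $r^{-E_0}$ in $\psi_\parallel$. For a mode of definite
frequency it is a homogeneous polynomial in $y$. Hence a bosonic normal mode
is orthogonal to all normal modes if and only if $\psi_\parallel$ falls off
faster than $r^{-E_0}$.

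Lastly, $A(y)$ does not depend on $E_0$. Differentiating (\ref{gen}) $k$ times
with respect to $E_0$ shows that, for bosons, $(\log Q)^k\,\Psi_v(y)$
generates transverse and traceless solutions of
$(\Box+\ell-\hat M^2)^{k+1}\psi=0$. This provides log modes of any rank, level
and symmetry for higher-derivative theories. We do not claim that these log
modes are complete.

In summary, we have obtained all the Dirichlet normal modes of free bosons and
fermions of arbitrary Young symmetry in global AdS, together with their inner
products. Completeness follows from the scalar problem and the inequality
(\ref{gap}), which is used once on the boundary and once in the bulk. No
coupled radial equations have to be solved, and gauge fields need no separate
treatment. We have not considered the Neumann and mixed boundary conditions
that may be imposed close to the BF bound.

\appendix
\section*{Appendix: The sum over permutations}

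Here we evaluate the element $Z_\ell$ of (\ref{Z}) on tensors of symmetry
$\lambda$. The result is equivalent to the generating function for the
complete shifted symmetric functions of Okounkov and Olshanski \cite{oo}. We
give a direct proof.

Let $Y_k=\sum_{a<k}(a\,k)$ be the Jucys-Murphy elements, where $(a\,k)$ is a
transposition. They commute. In the representation $\lambda$ of the symmetric
group they are diagonal in the Young basis, and $Y_k$ has as its eigenvalue
the column number minus the row number of the box containing $k$ \cite{jm}.
In particular $\Delta+Y_k$ is invertible, since $\Delta>q$.

For $J\subset\{1,\ldots,\ell-1\}$ with $j$ elements, we have
$\Sigma_{J\cup\{\ell\}}=\Sigma_J\big(1+\sum_{a\in J}(a\,\ell)\big)$.
Multiplying $\Sigma_{J\cup\{\ell\}}$ on the left by $(a\,\ell)$ leaves it
unchanged if $a\in J$, and gives $\Sigma_{J\cup\{a\}}\,(a\,\ell)$ otherwise.
Therefore
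\begin{equation}
(\Delta+Y_\ell)\,\Sigma_{J\cup\{\ell\}}
=(\Delta+j)\,\Sigma_J\Big(1+\sum_{a\in J}(a\,\ell)\Big)
+\sum_{a\notin J,\ a<\ell}\Sigma_{J\cup\{a\}}\,(a\,\ell)\,.
\end{equation}
Multiply this by $(-1)^{j+1}/(\Delta)_{j+1}$ and sum over $J$. On the right,
each term $\Sigma_{J'}(a\,\ell)$ with $a\in J'$ occurs twice with opposite
coefficients, once from $J=J'$ and once from $J=J'\setminus\{a\}$. We are left
with
\begin{equation}
(\Delta+Y_\ell)(Z_\ell-Z_{\ell-1})=-Z_{\ell-1}\,,\qquad Z_0=1\,.
\end{equation}
It follows that on tensors of symmetry $\lambda$,
\begin{equation}
Z_\ell=\prod_{a=1}^{\ell}\frac{\Delta+Y_a-1}{\Delta+Y_a}
=\prod_{k=1}^q\prod_{s=1}^{\ell_k}\frac{\Delta+s-k-1}{\Delta+s-k}
=\prod_{k=1}^q\frac{\Delta-k}{\Delta+\ell_k-k}\,.
\end{equation}
For example, on $\lambda=(2,1)$ the sum of the three transpositions and the
full symmetrizer both vanish. The definition (\ref{Z}) then gives
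$1-\frac3\Delta+\frac{3}{\Delta(\Delta+1)}=\frac{\Delta-2}{\Delta+1}$, in
agreement with the product.

\end{document}
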